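\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\dir}{\mathcal{D}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\widetilde A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random edge flips produce expanders in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\geq C\sqrt{\ln n}$, we show that $O(nd\ln n)$ random edge flips turn every connected $d$-regular graph on $n$ vertices into an expander with high probability. The number of steps is optimal. This proves the conjecture of Mahlmann and Schindelhauer for all degrees of order $\ln n$ or larger, and for a range of smaller degrees. The best earlier bound, due to Giakkoupis (2022), was $O(nd\ln^2 n)$ steps for $d=\Omega(\ln^2 n)$ and a modified chain; our result covers the original chain as well. For $n^\alpha\leq d\leq n/2$ we also show that the second eigenvalue drops to $O(\sqrt d)$ within the same time. The proof of this last bound carries over to a Markov chain the combination of switchings, exponential moment bounds and bootstrapping which Tikhomirov and Youssef developed for uniform random regular graphs.
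\end{abstract}

\section{Introduction}

Let $G$ be a simple connected $d$-regular graph on $[n]=\{1,\dots,n\}$, and let $u'uvv'$ be a path in $G$ such that $uv'$ and $vu'$ are not edges. The {\it flip} along this path replaces the edges $uu',vv'$ with $uv',vu'$. We call $uv$ the {\it hub} of the flip. A flip preserves the degrees and connectivity.

One step of the {\it flip chain} picks a uniform ordered edge $(u,v)$, a uniform neighbor $u'$ of $u$, and a neighbor $v'$ of $v$. It performs the flip if this is possible, and does nothing otherwise. In the {\it plain} chain, $v'$ is uniform among all neighbors of $v$. In the {\it modified} chain of \cite{ABLMO}, it is uniform among those which are neither equal nor adjacent to $u$, if there are any. All our statements hold for both chains. The graph after $t$ steps is denoted by $G_t$.

Mahlmann and Schindelhauer \cite{MS} introduced the flip chain as a local rule for maintaining peer-to-peer networks, and proved that it converges to the uniform distribution on connected $d$-regular graphs. They conjectured that it reaches an expander quickly from every initial graph. In the form recorded in \cite{Gia}, the conjecture asserts that $O(nd\ln n)$ steps suffice with high probability. In \cite{ABLMO} the problem is posed for $d=\Omega(\ln n)$.

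Polynomial bounds of large degree follow from the mixing time estimates of Feder, Guetz, Mihail and Saberi \cite{FGMS} and of Cooper, Dyer, Greenhill and Handley \cite{CDGH}. For the modified chain, Allen-Zhu, Bhaskara, Lattanzi, Mirrokni and Orecchia \cite{ABLMO} obtained $O(n^2d^2\sqrt{\ln n})$ steps when $d=\Omega(\ln n)$, and Giakkoupis \cite{Gia} obtained $O(nd\ln^2n)$ steps when $d=\Omega(\ln^2n)$. A different local rule with fast convergence was constructed in \cite{MV}.

For $S\subset[n]$, let $\partial S$ be the set of edges between $S$ and its complement, and put $\vol(S):=\min(|S|,n-|S|)$. We call $G$ an {\it $\varepsilon$-expander} if $|\partial S|\geq\varepsilon d\,\vol(S)$ for all $S$.

\begin{thmA}
There is a universal constant $\varepsilon_0>0$, and for every $m\in\N$ there is $L=L(m)$, with the following property. Let $d\geq L\sqrt{\ln n}$, let $G_0$ be any connected $d$-regular graph on $n\geq3$ vertices, and let $t\geq Lnd\ln n$. Then $G_t$ is an $\varepsilon_0$-expander with probability at least $1-n^{-m}$.
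\end{thmA}

The number of steps cannot be reduced (see also \cite{Gia}). For $4\mid n$ and $2\leq d<n/2$, there is a connected $d$-regular $G_0$ with a set $S$ such that $|S|=n/2$ and $|\partial S|=2$. A flip changes $|\partial S|$ by at most $2$, and only if its hub is in $\partial S$. Hence $\E|\partial S|\leq2e^{4t/(nd)}$ at time $t$, which is $o(n)$ for $t\leq\frac15nd\ln n$. In particular, the logarithm is needed in the conjecture, which is quoted without it in \cite{ABLMO}. Theorem~A says nothing about $d=o(\sqrt{\ln n})$, and the conjecture for bounded degrees remains open.

Our second result concerns the quality of the expander. Let $\lambda(G)$ be the second largest absolute value of an eigenvalue of the adjacency matrix of $G$.

\begin{thmB}
For every $\alpha\in(0,1)$ and $m\in\N$ there are $L_1=L_1(m)$, $L_2=L_2(\alpha,m)$ and $n_0=n_0(\alpha,m)$ with the following property. Let $G_0$ be any connected $d$-regular graph on $n\geq n_0$ vertices, with $d\leq n/2$.
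\begin{enumerate}
\item[(i)] If $d\geq L_1\ln n$ and $t\geq L_1nd\ln n$, then $\lambda(G_t)\leq L_1\sqrt{d\ln n}$ with probability at least $1-n^{-m}$.
\item[(ii)] If $d\geq n^\alpha$ and $t\geq L_2nd\ln n$, then $\lambda(G_t)\leq L_2\sqrt d$ with probability at least $1-n^{-m}$.
\end{enumerate}
\end{thmB}

The order $\sqrt d$ is the smallest possible. For the uniform distribution, in the same range of degrees, it was established by Tikhomirov and Youssef \cite{TY}, and we borrow their strategy for part~(ii). They analyze one martingale step by switchings, control the variance by a self-bounding estimate, and keep the result as a bound on an exponential moment, so that many such bounds can be combined. Their inequality is valid on an event of rough regularity, the ``skeleton'', which is itself obtained by bootstrapping from the same inequality. Our main difficulty is that the initial graph is arbitrary, so at first there is no skeleton. The argument has two blocks.

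\medskip

{\bf The first block.} For $S\subset[n]$, let $k_v=k_v(S)$ be the number of edges of $\partial S$ at the vertex $v$. We measure the cut by the {\it energy}
\begin{equation}\label{eq:F}
F(S):=|\partial S|+\frac1{2(d+1)}\sum_{v}k_v(d+1-k_v),\qquad |\partial S|\leq F(S)\leq2|\partial S|.
\end{equation}
The second summand is a version of the {\it strain} introduced by Giakkoupis \cite{Gia}. Call $S$ {\it proper} if $S\neq\emptyset,[n]$, and {\it stable} if $k_v\leq0.9d$ for all $v$. With $\theta:=2^{-25}$ and a parameter $h\geq0$, set
$$w(S):=e^{-\theta F(S)+h\,\vol(S)},\qquad W(G,h):=\sum_S w(S),\qquad U(G,h):=\sum_SF(S)w(S),$$
where both sums run over the proper stable sets. The following estimate is our main tool.

\begin{thmC}
There are universal constants $C_0,c_0>0$ with the following property. Let $d\geq C_0\sqrt{\ln n}$, let $G_0$ be a connected $d$-regular graph on $n\geq3$ vertices, and let $0\leq h\leq h_*:=2^{-70}d$. Then
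$$\frac{nd}2\,\E\big[W(G_1,h)-W(G_0,h)\big]\leq-2^{-44}\,U(G_0,h)+e^{-c_0d^2}\big(2+W(G_0,h)\big).$$
\end{thmC}

In Section~\ref{s:cut} we treat a single cut. Unless its energy can be lowered by moving a few vertices, the drift of $F(S)$ is at least of order $F(S)$, while its variance is at most of that order. In Section~\ref{s:sum} we add up the exponential moments. Summing over stable sets only is what permits degrees below $\ln n$, since single vertices would contribute $ne^{-O(d)}$. We then apply Theorem~C twice. With $h=0$, it shows that $\ln(1+W/2)$ decays exponentially, which creates the skeleton $\{W<1\}$. On the skeleton, it allows $h$ to grow exponentially while $W$ stays below $1$.

\medskip

{\bf The second block.} In Section~\ref{s:forms} we deduce Theorem~B(i) from Theorem~A. With that bound as a new skeleton, we prove concentration inequalities for linear forms in the adjacency matrix. In Section~\ref{s:KS} they are inserted into the argument of Kahn and Szemer\'edi \cite{FKS}.

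\section{Notation and Preliminaries}

All graphs are connected and $d$-regular on $[n]$. We always assume $d\geq C_0\sqrt{\ln n}$ with $C_0$ large, so that $d$ is large. Through Section~\ref{s:sum}, the letters $C,c$ denote positive universal constants whose values may change. We write $N:=nd/2$ and $D:=d+1$. The adjacency matrix is $A$, and
$$B:=A+I,\qquad\cA:=A-\tfrac dn\one\one^t,$$
so that $\lambda(G)$ is the spectral norm $\|\cA\|$. For a matrix $Q$, we write $\|Q\|_\infty$ for the largest absolute value of an entry, $\|Q\|_*$ for the sum of the singular values, and $Q\circ Q$ for the matrix $(Q_{xy}^2)$. Matrices are paired by $\ip QR:=\sum Q_{xy}R_{xy}$.

Since $G_0$ is arbitrary, the Markov property shows that it is enough to prove each of Theorems~A and~B for one value of $t$ of order $nd\ln n$.

\subsection{One step of the chain}

Let $\nb[u]$ consist of $u$ and its neighbors, and put $\delta_{uv}:=|\nb[u]\setminus\nb[v]|=\frac12|\nb[u]\triangle\nb[v]|$. A flip $\varphi$ with hub $uv$ is given by $u'\in\nb[u]\setminus\nb[v]$ and $v'\in\nb[v]\setminus\nb[u]$. Its result $G^\varphi$ has adjacency matrix $A+\Delta$, where
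$$\Delta:=-(b\,b'^{\,t}+b'\,b^t),\qquad b:=e_u-e_v,\qquad b':=e_{u'}-e_{v'}.$$
Set $c_{uv}:=\delta_{uv}/d$ for the plain chain and $c_{uv}:=1$ for the modified one. In both cases $\delta_{uv}/d\leq c_{uv}\leq1$, and $\varphi$ is performed with probability $r_\varphi/N$, where $r_\varphi:=c_{uv}/(d\,\delta_{uv})$. We call $r_\varphi$ the {\it rate} of $\varphi$. For a function $\Phi$ of the graph, let
$$\gen\Phi(G):=\sum_\varphi r_\varphi\big(\Phi(G^\varphi)-\Phi(G)\big).$$
Thus the expected change of $\Phi$ in one step is $\gen\Phi/N$. Finally, for $f,g\in\R^n$ put
$$\dir(f,g):=\sum_{uv\in E(G)}c_{uv}(f_u-f_v)(g_u-g_v).$$

\begin{lemma}\label{l:step}
For all $f,g\in\R^n$,
\begin{equation}\label{eq:identity}
\sum_\varphi r_\varphi\ip bf\ip{b'}g=\frac1d\,\dir(f,Bg).
\end{equation}
Further, a given edge is a hub at total rate at most $1$, and is removed at rate at most $2$. A given non-edge $xy$ is created at rate at most $2(A^2)_{xy}/d$. A given vertex takes part in flips at rate at most $2d$.
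\end{lemma}
\begin{proof}
For a fixed hub, the sum of $b'$ over all choices of $u',v'$ equals $\delta_{uv}Bb$. This gives \eqref{eq:identity}. The flips with prescribed $u,v,u'$ have total rate at most $1/d$, and the other claims follow by counting such triples.
\end{proof}

For the modified chain, a computation of this kind underlies the analysis in \cite{ABLMO}.

\subsection{Standard tools}

\begin{lemma}\label{l:count}
Let $R\subset[n]$ and let $k\geq0$ be an integer. There are at most $(ed)^k$ sets $V\supset R$ such that $|V|\leq k$ and every component of $G[V]$ meets $R$.
\end{lemma}
\begin{proof}
Explore $V$ by breadth-first search from $R$, in a fixed order. At most $kd$ edge ends are inspected, and $V$ is determined by which of them lead to a new vertex. There are at most $\sum_{i\leq k}\binom{kd}i\leq(ed)^k$ possibilities.
\end{proof}

We use the following classical facts.
\begin{itemize}
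\item {\it Freedman's inequality} \cite{Freedman}. If martingale differences $\xi_i$ satisfy $|\xi_i|\leq M$, and the sum of their conditional variances is at most $\sigma^2$ almost surely, then $\Prob\{|\sum\xi_i|\geq s\}\leq2\exp\big(-s^2/(2\sigma^2+2Ms/3)\big)$.
\item {\it Cheeger's inequality} (see \cite{HLW}). In an $\varepsilon$-expander, $\sum_{uv\in E(G)}(f_u-f_v)^2\geq\frac12\varepsilon^2d\|f\|^2$ for all $f\perp\one$.
\item {\it The Golden--Thompson inequality} (see \cite{AW}). For symmetric matrices, $\tr e^{X+Y}\leq\tr(e^Xe^Y)$.
\item {\it Gibbs' inequality.} For a discrete random variable $X$ and any probability distribution $p$, the entropy satisfies $H(X)\leq\E\ln(1/p(X))$.
\end{itemize}

\section{An exponential moment bound for one cut}\label{s:cut}

Throughout this section $S$ is a fixed proper set, $f$ is its indicator vector, $a:=Bf/D$ and $F=F(S)$. Note that $a\in[0,1]^n$ and $|a_v-f_v|=k_v/D$.

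\subsection{Moving vertices}

Let $J:=B+B^2/(2D)$. This matrix is symmetric and non-negative, with row sums $3D/2$ and diagonal entries $3/2$. Definition \eqref{eq:F} can be rewritten as
\begin{equation}\label{eq:J}
F=\sum_{u\in S,\,v\notin S}J_{uv}=\frac{3D}2|S|-\ip f{Bf}-\frac{\|Bf\|^2}{2D}.
\end{equation}
In particular, $F(S\triangle S')\leq F(S)+F(S')$ for any $S'$. Let $j_v$ be the sum of $J_{vx}$ over the vertices $x$ separated from $v$ by $S$. Then $j_v\geq k_v$ and $\sum_vj_v=2F$. The gain from moving $v$ to the other side is
\begin{equation}\label{eq:gain}
g_v:=F(S)-F(S\triangle\{v\})=2j_v-3d/2.
\end{equation}

Fix $\varepsilon:=2^{-40}$. We call $S$ {\it reducible} if there is a set $S'$ with
$$|S\triangle S'|\leq8F/d\qquad\text{and}\qquad F(S')\leq(1-\varepsilon)F.$$

\begin{lemma}\label{l:irreducible}
If $S$ is not reducible, then
$$\sum_{uv\in E(G)}|a_u-a_v|^3\geq2^{-16}F\qquad\text{and}\qquad\sum_v\max(g_v,0)\leq2^{-18}F.$$
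\end{lemma}
\begin{proof}
The set $V_1:=\{v:k_v\geq D/4\}$ has at most $8F/D$ elements. For $s\in(1/4,3/4)$, the set $S_s:=\{v:a_v>s\}$ agrees with $S$ outside $V_1$. Hence $|\partial S_s|\geq F(S_s)/2\geq F/4$. Every edge of every $\partial S_s$ touches $V_1$ or belongs to $\partial S$, and there are at most $9F$ such edges. By H\"older's inequality,
$$\frac F8\leq\int_{1/4}^{3/4}|\partial S_s|\,ds\leq(9F)^{2/3}\Big(\sum_{uv\in E(G)}|a_u-a_v|^3\Big)^{1/3}.$$
This proves the first claim.

By \eqref{eq:gain}, the set $V_2:=\{v:g_v>0\}$ has at most $8F/(3d)$ elements. For $V\subset V_2$ we have
$$(1-\varepsilon)F\leq F(S\triangle V)\leq F-\sum_{v\in V}g_v+\sum_{v\in V}\sum_{x\in V\setminus\{v\}}J_{vx}.$$
Let $V$ contain each vertex of $V_2$ independently with probability $p:=\sqrt\varepsilon/2$. Taking expectations gives $p\sum_{v\in V_2}g_v\leq\varepsilon F+4p^2F$, so the sum is at most $4\sqrt\varepsilon F$.
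\end{proof}

\subsection{Drift and variance}

\begin{lemma}\label{l:drift}
A flip changes $F$ by at most $5$, and the flips which change it have total rate at most $3F$. Moreover,
$$\gen F\geq\sum_{uv\in E(G)}|a_u-a_v|^3-\sum_v\max(g_v,0)-\frac{6F}d.$$
\end{lemma}
\begin{proof}
By \eqref{eq:J} and the orthogonality of $b$ and $b'$, the change of $F$ equals
$$2\ip bf\ip{b'}f+\ip bf\ip{b'}a+\ip ba\ip{b'}f-\frac{\ip bf^2+\ip{b'}f^2}D.$$
Its absolute value is at most $5$. It vanishes unless the path $u'uvv'$ contains an edge of $\partial S$, and by Lemma~\ref{l:step} such flips have total rate at most $3|\partial S|$. Summing with the help of \eqref{eq:identity}, we obtain
$$\gen F\geq\frac2d\,\dir(f,Jf)+\frac Dd\,\dir(a,a)-\frac{6F}d.$$
We have $c_{uv}\geq\delta_{uv}/d\geq|a_u-a_v|$, so $\dir(a,a)\geq\sum|a_u-a_v|^3$. Next, for an edge $uv$ with $u\in S$ and $v\notin S$,
$$(Jf)_u-(Jf)_v=\frac{3D}2-j_u-j_v=\frac{3-g_u-g_v}2.$$
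Since $0\leq c_{uv}\leq1$ and $k_v\leq d$, it follows that $\frac2d\dir(f,Jf)\geq-\sum_v\max(g_v,0)$.
\end{proof}

\begin{theorem}\label{th:cut}
Let $\beta:=2^{-43}$. Every proper set satisfies $\gen e^{-\theta F}\leq Fe^{-\theta F}$. If the set is not reducible, then
$$\gen e^{-\theta F}\leq-\beta Fe^{-\theta F}.$$
\end{theorem}
\begin{proof}
The first bound follows from Lemma~\ref{l:drift}, since $3(e^{5\theta}-1)\leq1$. If $S$ is not reducible, the last two lemmas give $\gen F\geq2^{-17}F$. The squared changes of $F$, weighted by the rates, add up to at most $75F$. As $e^x\leq1+x+x^2$ for $|x|\leq1$, we get
$$\gen e^{-\theta F}\leq(-2^{-17}\theta+75\theta^2)Fe^{-\theta F}\leq-\beta Fe^{-\theta F}.$$
\end{proof}

\section{Summation over cuts and bootstrapping}\label{s:sum}

To any set $S$ we associate a stable set $S^\circ$ as follows. As long as there is a vertex with $k_v>0.9d$, move the smallest such vertex to the other side. If the procedure makes $\ell$ moves, then by \eqref{eq:gain}
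\begin{equation}\label{eq:settle}
F(S^\circ)\leq F(S)-0.3d\ell,\qquad|S\triangle S^\circ|\leq\ell.
\end{equation}
In particular, it terminates. When a vertex is moved for the first time, either it satisfied $k_v(S)>0.9d$, or one of its neighbors was moved earlier. Therefore:
\begin{equation}\label{eq:roots}
\text{each component of the set of moved vertices has a vertex with }k_v(S)>0.9d.
\end{equation}
We write $Z:=2+W$ for the total weight of all stable sets, including $\emptyset$ and $[n]$. Connectivity gives $F(S)\geq1$ for proper $S$, whence $W\leq U$.

\subsection{Proof of Theorem C}

Theorem~\ref{th:cut} leaves two contributions to be estimated: those of the reducible sets, and of the sets which become stable during the step. In this sub-section $0\leq h\leq h_*=\theta\varepsilon d/32$.

\begin{lemma}\label{l:reducible}
The sum of $F(S)w(S)$ over the stable reducible sets is at most $e^{-cd}W+e^{-cd^2}$.
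\end{lemma}
\begin{proof}
For such a set $S$, choose $S'$ as in the definition of reducibility, and put $T:=(S')^\circ$ and $j:=\lceil F(S)\rceil$. By \eqref{eq:settle}, $F(T)\leq(1-\varepsilon)F(S)$, and the set $V:=S\triangle T$ satisfies $1\leq|V|\leq12F(S)/d$. Hence $j\geq d/12$, and
$$w(S)\leq w(T)\,e^{-\theta\varepsilon F(S)+h|V|}\leq w(T)\,e^{-\theta\varepsilon j/4}.$$

We count the sets $S$ with given $T$ and $j$. The set $R_T:=\{v:k_v(T)\geq d/20\}$ has at most $40j/d$ elements. By stability of $S$, a vertex $v\in V$ has at least $d/10$ neighbors on its own side of $S$. Each of them lies in $V$ or is separated from $v$ by $T$. Consequently, every component of $G[V]$ which avoids $R_T$ has at least $d/20$ vertices, and there are at most $240j/d^2$ such components. Choose $V\cap R_T$ and one vertex in each of these components, and apply Lemma~\ref{l:count}. The number of sets $S$ is at most
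$$2^{40j/d}\,(n+1)^{240j/d^2}\,(ed)^{12j/d}\leq e^{\theta\varepsilon j/8},$$
where we used $d\geq C_0\sqrt{\ln n}$.

Thus a proper $T$ accounts for at most $w(T)\sum_{j\geq d/12}je^{-\theta\varepsilon j/8}\leq e^{-cd}w(T)$. If $T$ is $\emptyset$ or $[n]$, then $R_T$ is empty, so $|V|\geq d/20$ and $j\geq d^2/240$. These two sets account for at most $e^{-cd^2}$.
\end{proof}

Call a set {\it marginal} if it is not stable in $G$ but is stable in some $G^\varphi$.

\begin{lemma}\label{l:marginal}
The total weight of the marginal sets is at most $e^{-cd}U+e^{-cd^2}Z$.
\end{lemma}
\begin{proof}
A flip changes $k_v$ only at its four vertices, and by at most $1$. So a marginal set $S$ has $k_v\leq0.9d+1$ for all $v$, and all vertices with $k_v>0.9d$ lie on one path with four vertices. Let $T:=S^\circ$ be reached in $\ell\geq1$ moves. By \eqref{eq:settle}, $w(S)\leq w(T)e^{-\theta d\ell/4}$. By \eqref{eq:roots}, the path and the moved vertices form a connected set of size at most $5\ell$. This set contains $V:=S\triangle T\neq\emptyset$.

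Pick $v\in V$. It has at least $d/20$ neighbors on its own side of $S$. Either one of them is separated from $v$ by $T$, or all of them lie in $V$ and then $\ell\geq d/20$. Given $T$ and $\ell$, there are therefore at most $2F(T)+n\one_{\{\ell\geq d/20\}}$ choices of $v$. By Lemma~\ref{l:count}, each leaves at most $(2ed)^{5\ell}$ choices of $V$. The total weight is at most
$$\sum_{T\text{ stable}}w(T)\sum_{\ell\geq1}\big(2F(T)+n\one_{\{\ell\geq d/20\}}\big)(2ed)^{5\ell}e^{-\theta d\ell/4}\leq e^{-cd}U+e^{-cd^2}Z.$$
\end{proof}

\begin{proof}[Proof of Theorem C]
To bound $W(G^\varphi,h)$ from above, we keep all proper sets which are stable in $G$, and add those which become stable. A flip which makes a marginal set stable contains every vertex with $k_v>0.9d$, so these flips have total rate at most $2d$. A flip multiplies a weight by at most $e^{5\theta}\leq2$. Hence, by Theorem~\ref{th:cut},
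$$\gen W\leq-\beta U+2\sum_{S\text{ stable, reducible}}F(S)w(S)+4d\sum_{S\text{ marginal}}w(S).$$
The last two lemmas and the bound $W\leq U$ give $\gen W\leq-\frac\beta2U+e^{-c_0d^2}Z$.
\end{proof}

\subsection{An entropy estimate}

Initially $Z$ may be exponentially large. To reduce it within $O(N\ln n)$ steps we need exponential decay of its logarithm, and the next lemma provides this. Its proof compares two independent samples with a set built from both, in the spirit of Gilmer's argument for union-closed families \cite{Gilmer}.

\begin{lemma}\label{l:entropy}
For $h=0$ we have $\ln(Z/2)\leq CU/Z$.
\end{lemma}
\begin{proof}
Let $X,X'$ be independent stable sets with distribution $w/Z$, and let $\bar F:=\E F(X)=U/Z$. Put $R:=X\triangle X'$ and $T:=R^\circ$, so that $F(T)\leq F(R)\leq F(X)+F(X')$. We have $H(X,X')=2\ln Z+2\theta\bar F$, while Gibbs' inequality gives $H(T)\leq\ln Z+2\theta\bar F$. Thus $\ln Z\leq H(X,X'\mid T)$.

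Let $O$ be the set of vertices touched by both $\partial X$ and $\partial X'$, and let $O':=\partial X\cap\partial X'$. Then
$$\ln Z\leq H(O)+H(O')+H(R\mid T,O)+H(X,X'\mid R,O').$$
If $\partial X$ touches $v$ with probability $p_v$, then $\Prob\{v\in O\}=p_v^2$. A Bernoulli variable with mean $p^2$ has entropy at most $2p$. So $H(O)\leq2\sum p_v\leq4\bar F$, and in the same way $H(O')\leq2\bar F$.

Since $X$ and $X'$ are stable, every vertex with $k_v(R)>0.9d$ lies in $O$. Let $\ell$ be the number of moves from $R$ to $T$. If $O=\emptyset$, then $\ell=0$. Otherwise we apply Gibbs' inequality with $p(\ell)=2^{-\ell-1}$. This gives $H(\ell\mid O)\leq\E(|O|+\ell)$. Given $T,O$ and $\ell$, there are at most $2^{|O|}(ed)^\ell$ choices of the set of moved vertices, by \eqref{eq:roots} and Lemma~\ref{l:count}. There are then at most $2^\ell$ choices of $R$. As $\E|O|\leq2\bar F$ and $\E\ell\leq7\bar F/d$, we obtain $H(R\mid T,O)\leq C\bar F$.

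Finally, $\partial X$ is the union of $O'$ and a subset of $\partial R$. By connectivity, $\partial X$ determines $X$ up to complementation, and $X'=X\triangle R$. Hence $H(X,X'\mid R,O')\leq(2\bar F+1)\ln2$. Adding the four bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem A}

Write $\zeta:=e^{-c_0d^2}$. We first create the skeleton. Let $Y(G):=\ln(1+W(G,0)/2)$, so that $0\leq Y\leq n$. By concavity of the logarithm, Theorem~C and Lemma~\ref{l:entropy},
$$\gen Y\leq\gen W/Z\leq-cY+\zeta.$$
Therefore $\E Y(G_t)\leq ne^{-ct/N}+C\zeta$. Choose $t_1=O_m(N\ln n)$ such that the first term is at most $n^{-m}/16$ at time $t_1$.

Next, set $h_{t_1}:=1/n$ and, for $t\geq t_1$,
$$h_{t+1}:=\min\Big(\Big(1+\frac\beta{4\theta N}\Big)h_t,\;h_*\Big),\qquad\widehat W_t:=\min\big(1,W(G_t,h_t)\big).$$
Since $W(G,1/n)\leq2W(G,0)$, we have $\widehat W_{t_1}\leq8Y(G_{t_1})$. We claim that
\begin{equation}\label{eq:super}
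\E[\widehat W_{t+1}\mid G_t]\leq\widehat W_t+5\zeta/N.
\end{equation}
This is trivial if $\widehat W_t=1$. Otherwise every proper stable set has weight less than $1$, that is, $h_t\vol(S)\leq\theta F(S)$. Passing from $h_t$ to $h_{t+1}$ then multiplies $w(S)$ by at most
$$\exp\Big(\frac{\beta F(S)}{4N}\Big)\leq1+\frac{\beta F(S)}{2N}\leq3,$$
because $F(S)\leq2N$. Thus $W(G_t,h_{t+1})\leq3$ and
$$W(G_t,h_{t+1})\leq W(G_t,h_t)+\frac\beta{2N}U(G_t,h_t).$$
Now apply Theorem~C with $h=h_{t+1}$. Since $U$ is non-decreasing in $h$, its negative term cancels the last summand, and \eqref{eq:super} follows.

At some time $t_2=t_1+O(N\ln n)$ we have $h_{t_2}=h_*$. Then
$$\Prob\{W(G_{t_2},h_*)\geq1\}\leq\E\widehat W_{t_2}\leq n^{-m}/2+C\zeta\ln n\leq n^{-m},$$
provided that $d\geq L(m)\sqrt{\ln n}$. Outside this event, every stable $T$ satisfies $F(T)\geq\frac\varepsilon{32}d\,\vol(T)$. For an arbitrary $S$, \eqref{eq:settle} gives
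$$2|\partial S|\geq F(S)\geq\frac\varepsilon{32}d\,(\vol(S)-\ell)+0.3d\ell\geq\frac\varepsilon{32}d\,\vol(S).$$
This proves Theorem~A with $\varepsilon_0:=\varepsilon/64$.\qed

\section{Concentration of linear forms}\label{s:forms}

From now on $d\leq n/2$, and $n$ is large.

\subsection{A crude bound on the second eigenvalue}

The plain chain rarely uses hubs with small $\delta_{uv}$. We first check that this does not matter in an expander.

\begin{lemma}\label{l:gap}
There is a universal $\kappa>0$ such that in every $\varepsilon_0$-expander, $\dir(f,f)\geq\kappa d\|f\|^2$ for all $f\perp\one$.
\end{lemma}
\begin{proof}
Put $\gamma:=\varepsilon_0/8$. Call an edge $uv$ {\it long} if $\delta_{uv}\geq\gamma d$, and {\it short} otherwise. For each vertex $u$,
$$\sum_{x:\,ux\in E(G)}\delta_{ux}=|\partial\nb[u]|\geq\varepsilon_0d(d-1)\geq4\gamma d^2.$$
So $u$ has at least $2\gamma d$ neighbors $x$ with $\delta_{ux}\geq2\gamma d$. If $uv$ is short, at least $\gamma d$ of them are adjacent to $v$, and for these $vx$ is long by the triangle inequality. Average the bound $(f_u-f_v)^2\leq2(f_u-f_x)^2+2(f_x-f_v)^2$ over such $x$. A long edge is used in this way by at most $2d$ short edges. Hence
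$$\sum_{uv\in E(G)}(f_u-f_v)^2\leq\Big(1+\frac4\gamma\Big)\sum_{uv\text{ long}}(f_u-f_v)^2\leq\frac5{\gamma^2}\,\dir(f,f).$$
It remains to apply Cheeger's inequality.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
We use the trace exponential method of Ahlswede and Winter \cite{AW}. Let $\mu_i$ be the eigenvalues of $B$ on $\one^\perp$, with orthonormal eigenvectors $f_i$. Put
$$s:=\sqrt{(\ln n)/d}\leq1/2,\qquad\Phi:=\sum_i(e^{s\mu_i}+e^{-s\mu_i}).$$
The matrix $\Delta$ preserves $\one^\perp$, has norm $2$, and satisfies $\Delta^2=2bb^t+2b'b'^{\,t}$. By Lemma~\ref{l:step},
$$\sum_\varphi r_\varphi\ip{f_i}{\Delta f_i}=-\frac{2\mu_i}d\,\dir(f_i,f_i),\qquad\sum_\varphi r_\varphi\ip{f_i}{\Delta^2f_i}\leq8d.$$
Apply the Golden--Thompson inequality and the bound $e^{\pm s\Delta}\preceq I\pm s\Delta+s^2\Delta^2$. In an $\varepsilon_0$-expander, Lemma~\ref{l:gap} yields
$$\gen\Phi\leq-2\kappa\sum_is\mu_i(e^{s\mu_i}-e^{-s\mu_i})+8\Phi\ln n\leq-2\kappa\,\Phi\ln(\Phi/n^{C_1}).$$
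Here $C_1$ is universal, and the last step uses convexity of $y\ln y$.

Let $t_0$ be the time given by Theorem~A with exponent $m+4$. Let $\chi_t$ indicate that $G_{t_0},\dots,G_t$ are all $\varepsilon_0$-expanders, and put $\psi_t:=\ln\big(n^{-C_1}\E[\chi_t\Phi(G_t)]\big)$. Jensen's inequality for $y\ln y$ gives $\psi_{t+1}\leq(1-2\kappa/N)\psi_t$. Since $\psi_{t_0}\leq2n$, we have $\psi_t\leq1$ at a time $t=t_0+O(N\ln n)$. By the union bound, $\Prob\{\chi_t=0\}\leq n^{-m-1}$. By Markov's inequality, $\Phi(G_t)\leq n^{C_1+m+2}$ with probability at least $1-n^{-m}$. On this event $|\mu_i|\leq(C_1+m+2)\sqrt{d\ln n}$ for all $i$.
\end{proof}

\subsection{Linear forms on the skeleton}

For the rest of the paper $d\geq n^\alpha$, and constants may depend on $\alpha$ and $m$. Put $\Lambda:=L_1(m+4)\sqrt{d\ln n}$, where $L_1(m+4)$ is the constant of Theorem~B(i) for the exponent $m+4$. Let $\mathcal S$ be the set of graphs with $\lambda(G)\leq\Lambda$. Fix an integer $\tau\geq100N\ln n$.

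\begin{lemma}\label{l:linear}
There is $\omega\in[1,2]$, depending only on $n$, $d$ and the chain, such that $\|\gen\cA+\omega\cA\|\leq C\ln n$ on $\mathcal S$.
\end{lemma}
\begin{proof}
Let $M$ be the matrix of the form $\dir$, and let $\Pi$ be the projection onto $\one^\perp$. By \eqref{eq:identity}, $\gen\cA=-(MB+BM)/d$. Since $M\one=0$, we may replace $B$ here by $\cA+\Pi$.

Put $\bar c:=1$ for the modified chain and $\bar c:=1-d/n$ for the plain one. In the latter case, an edge $uv$ has $\delta_{uv}=d-1-(A^2)_{uv}$, so $c_{uv}-\bar c=-(1+(\cA^2)_{uv})/d$. As $\|\cA^2e_u\|\leq\Lambda\sqrt d$, in both cases $\sum_{v:\,uv\in E(G)}|c_{uv}-\bar c|\leq1+\Lambda$. Thus $M$ differs from $\bar c(dI-A)=\bar c(d\Pi-\cA)$ by at most $2(1+\Lambda)$ in norm, and $\|M-\bar cd\Pi\|\leq5\Lambda$. Therefore $\|\gen\cA+2\bar c\cA\|\leq2+10\Lambda(\Lambda+1)/d$.
\end{proof}

The next statement is our counterpart of \cite[Theorem D]{TY}.

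\begin{prop}\label{p:forms}
Let $Q$ be an $n\times n$ matrix, and let $\mathcal S'\subset\mathcal S$ be a set of graphs on which $\ip{Q\circ Q}{A+A^2/d}\leq\sigma^2$. Then for every $s>0$,
$$\Prob\Big\{|\ip Q{\cA(G_\tau)}|\geq s+C\|Q\|_*\ln n,\;\;G_0,\dots,G_{\tau-1}\in\mathcal S'\Big\}\leq2\exp\Big(-\frac{cs^2}{\sigma^2+s\|Q\|_\infty}\Big).$$
\end{prop}
\begin{proof}
Let $X_t:=\ip Q{\cA(G_t)}$, $\xi_{t+1}:=X_{t+1}-\E[X_{t+1}\mid G_t]$ and $q:=1-\omega/N$. If $G_t\in\mathcal S'$, then $|X_{t+1}-qX_t-\xi_{t+1}|\leq C\|Q\|_*(\ln n)/N$ by Lemma~\ref{l:linear}. Also $q^\tau|X_0|\leq\|Q\|_*$ and $\sum_kq^k\leq N$. So, when $G_0,\dots,G_{\tau-1}\in\mathcal S'$, the variable $X_\tau$ is within $C\|Q\|_*\ln n$ of
$$\sum_{t<\tau}q^{\tau-1-t}\,\xi_{t+1}\one_{\{G_t\in\mathcal S'\}}.$$
A flip changes eight entries of $A$, so these martingale differences are bounded by $16\|Q\|_\infty$. By Lemma~\ref{l:step}, the entry $(x,y)$ changes at rate at most $2(A+A^2/d)_{xy}$. Hence the conditional variances add up to at most $16\sigma^2$, and Freedman's inequality applies.
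\end{proof}

For edge counts we need a Poisson-type tail. Write $\mathbf e(S,T):=\sum_{x\in S,y\in T}A_{xy}$ and
$$\nu(s,s'):=K\Big(\frac{dss'}n+\sqrt{ss'}\,\ln n\Big),$$
where $K$ is a large constant. Since $A^2=\cA^2+\frac{d^2}n\one\one^t$, on $\mathcal S$ we have
\begin{equation}\label{eq:square}
\frac1d\sum_{x\in S,\,y\in T}(A^2)_{xy}\leq\frac{d|S||T|}n+\frac{\Lambda^2}d\sqrt{|S||T|}.
\end{equation}

\begin{prop}\label{p:count}
For non-empty $S,T\subset[n]$ and $x\geq\nu:=\nu(|S|,|T|)$,
$$\Prob\big\{\mathbf e(S,T)\geq x\text{ in }G_\tau,\;\;G_0,\dots,G_{\tau-1}\in\mathcal S\big\}\leq\exp\Big(-\frac x8\ln\frac{ex}\nu\Big).$$
\end{prop}
\begin{proof}
We may assume that $x\leq n^2$. Put $X:=\mathbf e(S,T)$ and $\mu:=\nu/(100e^4)\geq1$, and define $\eta$ by $e^{4\eta}=x/(100\mu)$. Then $1\leq\eta\leq\ln n$. A flip changes $X$ by at most $4$. On $\mathcal S$, for $K$ large, the flips which increase $X$ have total rate at most $\mu$, by Lemma~\ref{l:step} and \eqref{eq:square}. Further, $\gen X\leq-X+\mu$ by Lemma~\ref{l:linear}, so the flips which decrease $X$ have total rate at least $(X-\mu)/4$. It follows that on $\mathcal S$,
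$$\gen e^{\eta'X}\leq e^{\eta'X}\big(2\mu e^{4\eta}-X/8\big),\qquad1\leq\eta'\leq\eta.$$

Let $\eta_t:=1$ for $t\leq\tau/2$, and afterwards let $\eta_t$ increase by $1/(32N)$ per step until it reaches $\eta$. Then $\eta_\tau=\eta$. Since $0\leq X\leq2N$, we have $e^{X/(32N)}\leq1+X/(16N)$. Thus, for $G_t\in\mathcal S$,
$$\E[e^{\eta_{t+1}X_{t+1}}\mid G_t]\leq e^{\eta_tX_t}\Big(1+\frac{3\mu e^{4\eta}-X_t/16}N\Big),$$
and the right hand side is positive for every $G_t$. Let $\chi_t$ indicate that $G_0,\dots,G_{t-1}\in\mathcal S$, and put $\psi_t:=\ln\E[\chi_te^{\eta_tX_t}]-48\eta\mu e^{4\eta}$. Jensen's inequality for $y\ln y$ gives
$$\psi_{t+1}\leq\Big(1-\frac1{16\eta_tN}\Big)\psi_t.$$
As $\psi_0\leq n^2$, the first half of the steps already gives $\psi_\tau\leq1$. By Markov's inequality, the probability in question is at most $\exp(1-0.52\eta x)\leq e^{-\eta x/2}$. Finally, $4\eta\geq\ln(ex/\nu)$.
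\end{proof}

Let $\mathcal T$ be the set of graphs in which, for all real $0<s\leq s'$ and all $S,T$ with $|S|\leq s$ and $|T|\leq s'$,
\begin{equation}\label{eq:disc}
\mathbf e(S,T)\leq\nu(s,s')\quad\text{or}\quad\mathbf e(S,T)\Big(1+\ln\frac{\mathbf e(S,T)}{\nu(s,s')}\Big)\leq K's'\Big(1+\ln_+\frac n{s'}\Big).
\end{equation}

\begin{cor}\label{c:disc}
If the constant $K'$ is large enough, then
$$\Prob\{G_\tau\notin\mathcal T,\;G_0,\dots,G_{\tau-1}\in\mathcal S\}\leq n^{-m-4}.$$
\end{cor}
\begin{proof}
By monotonicity and symmetry, it is enough to treat $1\leq s=|S|\leq|T|=s'$. There are at most $(en/s')^{2s'}$ such pairs for each $s'$. By Proposition~\ref{p:count}, each contributes probability at most $(en/s')^{-K's'/8}$. Since $(en/s')^{s'}\geq n$, the union bound finishes the proof.
\end{proof}

\section{The Kahn--Szemer\'edi argument}\label{s:KS}

We follow \cite{FKS,TY} and split a quadratic form into light and heavy parts. The function $\nu$ has an extra term compared with those papers, so we give the details.

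Fix a unit vector $x\in\R^n$. Define
$$S_0:=\{u:|x_u|\sqrt n\leq1\},\qquad S_i:=\{u:2^{i-1}<|x_u|\sqrt n\leq2^i\}\quad\text{for }2\leq2^i\leq2\sqrt n,$$
and let $x^i$ be the restriction of $x$ to $S_i$. A pair $(i,j)$ is {\it light} if $2^{i+j}\leq\sqrt d$, and {\it heavy} otherwise. Write $xx^t=Q_x+Q'_x$, where $Q_x$ is the sum of $x^i(x^j)^t$ over the light pairs.

It is convenient to smooth the sizes of the level sets. Put
$$p_i:=2^{-i/2}+\sum_k2^{-|i-k|/2}\,\frac{4^k|S_k|}n,\qquad s_i:=p_in4^{-i}\geq|S_i|.$$
Since $\sum_k4^k|S_k|\leq5n$, we have $\sum p_i\leq C$ and $(\sum\sqrt{p_i})^2\leq C\ln n$. For $i\geq j$ we have $p_i\leq2^{(i-j)/2}p_j$, whence $s_i\leq2^{j-i}s_j$. Also $1+\ln_+(n/s_j)\leq2(1+j)$. Abbreviate $\mathbf e_{ij}:=\mathbf e(S_i,S_j)$ and $\nu_{ij}:=\nu(s_i,s_j)$. On $\mathcal T$, for $i\geq j$, condition \eqref{eq:disc} gives
\begin{equation}\label{eq:dyadic}
\mathbf e_{ij}\leq\nu_{ij}\qquad\text{or}\qquad\mathbf e_{ij}\big(1+\ln(\mathbf e_{ij}/\nu_{ij})\big)\leq Cs_j(1+j).
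\end{equation}

\begin{lemma}\label{l:light}
We have $\|Q_x\|_\infty\leq\sqrt d/n$ and $\|Q_x\|_*\leq C\ln n$. On $\mathcal S\cap\mathcal T$,
$$\ip{Q_x\circ Q_x}{A+A^2/d}\leq Cd/n.$$
\end{lemma}
\begin{proof}
The first bound holds by definition, and $\|Q_x\|_*\leq(\sum\|x^i\|)^2\leq C\ln n$. By \eqref{eq:square} and \eqref{eq:dyadic}, the last quantity is at most
$$C\sum\frac{4^{i+j}}{n^2}\big(\nu_{ij}+s_j(1+j)\big)\leq\frac Cn\sum\Big(dp_ip_j+2^{i+j}\sqrt{p_ip_j}\,\ln n+4^ip_j(1+j)\Big),$$
with summation over the light pairs with $i\geq j$. The three sums are at most $Cd$, $C\sqrt d\ln^2n$ and $Cd\sum_j4^{-j}p_j(1+j)$, respectively. Each of these is $O(d)$.
\end{proof}

\begin{lemma}\label{l:heavy}
On $\mathcal T$ we have $|\ip{Q'_x}\cA|\leq C\sqrt d$.
\end{lemma}
\begin{proof}
It suffices to bound the sum of $2^{i+j}(\mathbf e_{ij}+\nu_{ij})/n$ over the heavy pairs with $i\geq j$. First,
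$$\sum\frac{2^{i+j}}n\nu_{ij}=K\sum\Big(\frac{dp_ip_j}{2^{i+j}}+\sqrt{p_ip_j}\,\ln n\Big)\leq C\sqrt d+C\ln^2n.$$
This also accounts for the pairs with $\mathbf e_{ij}\leq\nu_{ij}$. For the other pairs put $\rho:=2^{j-i}\sqrt d$.

If $\rho\leq1$, we use $\mathbf e_{ij}\leq ds_i$, which gives $2^{i+j}\mathbf e_{ij}/n\leq\sqrt d\,p_i\rho$. Summing first over $j$, we see that these pairs contribute at most $C\sqrt d$.

If $\rho>1$, we claim that $\mathbf e_{ij}\leq Cs_j\sqrt\rho$. When $2^j\leq\rho^2$, this follows from \eqref{eq:dyadic}, since $1+j\leq C\sqrt\rho$. Suppose that $2^j>\rho^2$ and $\mathbf e_{ij}\geq s_j\sqrt\rho$. Then
$$\frac{\nu_{ij}}{\mathbf e_{ij}}\leq K\Big(\frac{ds_i}n+\sqrt{\frac{s_i}{\rho s_j}}\,\ln n\Big)\leq K\big(p_i\rho^24^{-j}+d^{-1/4}\ln n\big)\leq C2^{-\alpha j/4},$$
where we used $d\geq n^\alpha$ and $2^j\leq2\sqrt n$. As $\mathbf e_{ij}>\nu_{ij}$, it follows that $1+\ln(\mathbf e_{ij}/\nu_{ij})\geq c(1+j)$. Now \eqref{eq:dyadic} gives $\mathbf e_{ij}\leq Cs_j$, which proves the claim. Hence $2^{i+j}\mathbf e_{ij}/n\leq C\sqrt d\,p_j\rho^{-1/2}$. Summing first over $i$, we get at most $C\sqrt d$ again.
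\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Take $\tau\geq100N\ln n$ of order $N\ln n$, so large that Theorem~B(i) with exponent $m+4$ applies to all $t\geq\tau$. Note that $3\tau\leq n^3$. By that result, Corollary~\ref{c:disc} and the Markov property, the event
$$\mathcal E:=\{G_t\in\mathcal S\text{ for }\tau\leq t\leq3\tau\}\cap\{G_t\in\mathcal T\text{ for }2\tau\leq t\leq3\tau\}$$
has probability at least $1-2n^{-m-1}$.

Choose a $1/4$-net of the unit sphere with at most $9^n$ points. For each of its points $x$, apply Proposition~\ref{p:forms} to the chain started at $G_{2\tau}$, with $Q=Q_x$, $\mathcal S'=\mathcal S\cap\mathcal T$ and $s=L\sqrt d$, where $L\geq1$. By Lemma~\ref{l:light},
$$\Prob\big(\{|\ip{Q_x}{\cA(G_{3\tau})}|\geq L\sqrt d+C\ln^2n\}\cap\mathcal E\big)\leq2e^{-cLn}.$$
For a large constant $L$, these probabilities add up to at most $e^{-n}$. Together with Lemma~\ref{l:heavy}, this shows that with probability at least $1-n^{-m}$ we have $|\ip x{\cA(G_{3\tau})x}|\leq C\sqrt d$ at all points of the net. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net. Thus $\lambda(G_{3\tau})\leq2C\sqrt d$.
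\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede, A. Winter, Strong converse for identification via quantum channels, IEEE Trans. Inform. Theory {\bf 48} (2002), 569--579.

\bibitem{ABLMO} Z. Allen-Zhu, A. Bhaskara, S. Lattanzi, V. Mirrokni, L. Orecchia, Expanders via local edge flips, Proceedings of SODA 2016, 259--269. arXiv:1510.07768.

\bibitem{CDGH} C. Cooper, M. Dyer, C. Greenhill, A. Handley, The flip Markov chain for connected regular graphs, Discrete Appl. Math. {\bf 254} (2019), 56--79.

\bibitem{FGMS} T. Feder, A. Guetz, M. Mihail, A. Saberi, A local switch Markov chain on given degree graphs with application in connectivity of peer-to-peer networks, Proceedings of FOCS 2006.

\bibitem{Freedman} D. A. Freedman, On tail probabilities for martingales, Ann. Probab. {\bf 3} (1975), 100--118.

\bibitem{FKS} J. Friedman, J. Kahn, E. Szemer\'edi, On the second eigenvalue of random regular graphs, Proceedings of STOC 1989, 587--598.

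\bibitem{Gia} G. Giakkoupis, Expanders via local edge flips in quasilinear time, Proceedings of STOC 2022.

\bibitem{Gilmer} J. Gilmer, A constant lower bound for the union-closed sets conjecture, arXiv:2211.09055.

\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, Expander graphs and their applications, Bull. Amer. Math. Soc. {\bf 43} (2006), 439--561.

\bibitem{MS} P. Mahlmann, C. Schindelhauer, Peer-to-peer networks based on random transformations of connected regular undirected graphs, Proceedings of SPAA 2005.

\bibitem{MV} L. Massouli\'e, R. Varloot, Rapid mixing of local graph dynamics, arXiv:1705.03427.

\bibitem{TY} K. Tikhomirov, P. Youssef, The spectral gap of dense random regular graphs, Ann. Probab. {\bf 47} (2019), 362--419. arXiv:1610.01765.

\end{thebibliography}
\end{document}
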